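\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dia}{\hfill$\Diamond$}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[lemma]{Definition}
\newtheorem{exam}[lemma]{Example}

\title[Steady-state bifurcations up to dimension four]{Steady-state bifurcations for networks with asymmetric inputs: the classification up to dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Coupled cell network, asymmetric inputs, steady-state bifurcation, synchrony subspace}

\begin{document}

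\begin{abstract}
We study codimension-one steady-state bifurcations from a fully synchronous equilibrium in homogeneous networks with asymmetric inputs. For networks of any size, we prove that the bifurcating equilibria are generically nondegenerate, and we obtain a branching theorem that allows Jordan blocks of any size. We then decide which synchrony subspaces of dimension at most four support a branch, for any number of cells and inputs, with no non-degeneracy hypothesis on the network. The answer is read from the lattice of synchrony subspaces annotated with eigenvalue multiplicities. This extends the classification by Aguiar, Dias and Soares of three-cell networks with one, two or six inputs. A pair of examples shows that the annotated lattice no longer decides the question in dimension five.
\end{abstract}

\maketitle

\section{Introduction}

A coupled cell system is a differential equation whose variables interact according to a directed graph. We work in the framework of Stewart, Golubitsky and collaborators \cite{SGP03,GST05} and Field \cite{F04}. The graph forces certain subspaces, given by equalities between cell coordinates, to be invariant for all such equations. These are the synchrony subspaces, and they form a lattice.

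Our networks have identical one-dimensional cells and $k$ asymmetric inputs, so that each cell has one incoming edge of each of $k$ types. When a real eigenvalue at a fully synchronous equilibrium crosses zero, branches of equilibria with less synchrony may appear. The problem is to tell from the network which synchrony subspaces support such a branch.

Aguiar, Dias and Soares \cite[Theorem 5.6]{ADS} solve this problem for the $53$ classes of minimal connected three-cell networks with one, two or six inputs. They annotate the lattice with eigenvalues and apply three general bifurcation theorems. Two of these theorems have non-degeneracy hypotheses, which are checked network by network. They expect their classification to persist for three, four and five inputs. Here we confirm that expectation, solve the problem for all four-cell networks, and show that four is the largest number of cells for which the annotated lattice suffices.

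\subsection*{Motivation and related work}
The restriction of a coupled cell system to a synchrony subspace of dimension $n$ is a system on an $n$-cell network. A classification for small networks therefore describes the patterns with few clusters in networks of every size.

Most earlier results concern regular networks, which have a single edge type. Leite and Golubitsky \cite{LG06} treat three cells with at most two inputs. For simple eigenvalues there is a synchrony branching lemma, see Golubitsky and Lauterbach \cite{GL09} and Stewart and Golubitsky \cite{SG11}, and Kamei \cite{K09} reads the branches from the lattice. Soares \cite{S17} treats semisimple eigenvalues of odd multiplicity or of multiplicity two. He also finds regular networks with the same lattice structure and different bifurcations.

For asymmetric inputs, bifurcation at the valency eigenvalue is studied in \cite{ADS19}, and three-cell examples with a Jordan block are analysed by Nijholt, Rink and Sanders \cite{NRS16}. Branches in feed-forward networks are computed by Rink and Sanders \cite{RS13}, Soares \cite{S18}, and von der Gracht, Nijholt and Rink \cite{GNR}. It is known from these works that successive square roots impose sign conditions on the Taylor coefficients. The same mechanism is behind our exceptional case and our five-cell examples. Our theorems do not assume a feed-forward structure.

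\subsection*{Details on the main results}
Fix a real network eigenvalue $\mu$. Let $m(\Delta)$ and $g(\Delta)$ be its algebraic and geometric multiplicities on a synchrony subspace $\Delta$. Call $\Delta$ \emph{essential} if $m(\Delta)$ is positive and drops on every smaller synchrony subspace. Let $c(\Delta)$ count the essential subspaces of $\Delta$ with multiplicity $m(\Delta)-1$.

Two results hold in every dimension. Theorem~\ref{thm:reg} states that generically every equilibrium near the bifurcation point, other than that point, is nondegenerate. It takes the place of the hypotheses checked case by case in \cite{ADS}. Theorem~\ref{thm:jordan} gives a branch in an essential subspace with $g=1$ whenever $m$ exceeds its value on the next essential subspace by an odd number. It contains Theorems 3.1 and 3.10 of \cite{ADS} and removes the extra hypothesis of the latter.

The main result is Theorem~\ref{thm:main}. It states that \emph{a synchrony subspace of dimension at most four generically supports a branch if and only if it is essential and $c\le2$}, with one exception. If $(m,g,c)=(3,2,1)$, the branch exists exactly when two explicit linear forms in the first derivatives of the cell equation have the same sign.

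Theorem~\ref{thm:five} shows that the bound on the dimension is sharp. It gives two five-cell networks with identical annotated lattices such that a fully asynchronous branch exists generically in one and is generically absent in the other.

\subsection*{Organization}
Section~\ref{sec:back} fixes the setting. Section~\ref{sec:gen} contains the results for networks of any size. Section~\ref{sec:four} proves the classification, and Section~\ref{sec:five} treats the five-cell examples.

\section{Networks and their steady-state bifurcations}\label{sec:back}

\subsection{Networks and coupled cell systems}
A network with $k$ asymmetric inputs on the cells $1,\dots,n$ is given by maps $\sigma_1,\dots,\sigma_k$ from the set of cells to itself. Cell $i$ receives its input of type $j$ from $\sigma_j(i)$. We put $\sigma_0=\mathrm{id}$, and we do not assume that the network is connected. For $x\in\R^n$ write
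\[
(A_jx)_i=x_{\sigma_j(i)},\qquad p_i(x)=(x_{\sigma_0(i)},\dots,x_{\sigma_k(i)})\in\R^{k+1}.
\]
A smooth function $f:\R^{k+1}\times\R\to\R$ with $f(0,\lambda)\equiv0$ defines the system
\[
\dot x=F(x,\lambda),\qquad F_i(x,\lambda)=f(p_i(x),\lambda).
\]
An \emph{equilibrium} is a zero $(x,\lambda)$ of $F$. It is \emph{small} if it lies in a sufficiently small neighbourhood of $(0,0)$, depending on $f$. We write $e_1,\dots,e_n$ for the standard basis of $\R^n$ and $\one$ for their sum.

\subsection{Synchrony subspaces}
A \emph{polydiagonal} is an intersection of hyperplanes $\Delta_{rs}=\{x:x_r=x_s\}$, or $\R^n$ itself. It is a \emph{synchrony subspace} if every $A_j$ preserves it. In that case $F$ preserves it too, and the restriction of $F$ is the system defined by the same $f$ on the \emph{quotient network}, obtained by merging the identified cells \cite{GST05}. Intersections of synchrony subspaces are synchrony subspaces, and the smallest is $\Delta_0=\R\one$. The \emph{synchrony} of a point is the smallest synchrony subspace containing it.

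\subsection{Steady-state bifurcations}
Let $a(\lambda)\in\R^{k+1}$ be the gradient of $f(\cdot,\lambda)$ at $0$, and let $a=a(0)=(a_0,\dots,a_k)$. Then
\[
D_xF(0,\lambda)=J(a(\lambda)),\qquad\text{where }J(b)=\sum_{j=0}^kb_jA_j.
\]

A \emph{real network eigenvalue} is a function $\mu(b)=b_0+\tilde\mu(b_1,\dots,b_k)$ such that $\mu(b)$ is an eigenvalue of $J(b)$, with $\tilde\mu$ real analytic on a connected open set. If $\tilde\mu$ is linear, we take that set to be $\R^k$. For $b$ outside a proper algebraic subset, every real eigenvalue of $J(b)$ is the value of such a function. One example is the \emph{valency} $\upsilon(b)=\sum_jb_j$, with eigenvector $\one$.

Let $\VV_\mu$ be the set of $f$ with $\mu(a)=0$. Its jets of a given order at the origin form a connected analytic manifold. A property holds for \emph{generic} $f\in\VV_\mu$ if it holds off the zero set of a nonzero analytic function of a finite jet. This is an open and dense condition, and finitely many such conditions can be imposed together.

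From now on $f\in\VV_\mu$ is generic, $J=J(a)$, and $G=\ker J^n$. We have
\[
\kappa=\tfrac{d}{d\lambda}\mu(a(\lambda))\big|_{\lambda=0}\ne0,
\]
and $\upsilon(a)\neq0$ unless $\mu=\upsilon$. Ranks of analytic matrices are generically constant, so
\[
m(\Delta)=\dim(G\cap\Delta),\qquad g(\Delta)=\dim(\ker J\cap\Delta)
\]
depend only on $\mu$ and $\Delta$. Let $\Delta'\subset\Delta$ be synchrony subspaces, or let $\Delta'=\{0\}$. For $b$ near $a$,
\begin{equation}\label{eq:det}
\det\big(J(b)\text{ on }\Delta/\Delta'\big)=\mu(b)^{m(\Delta)-m(\Delta')}\cdot(\text{a nonvanishing function}).
\end{equation}

\begin{Def}
A \emph{branch} is a continuous map $x(\lambda)$ on $[0,\varepsilon)$ or $(-\varepsilon,0]$ with $x(0)=0$, such that $x(\lambda)\ne0$ and $F(x(\lambda),\lambda)=0$ for $\lambda\neq0$. A synchrony subspace $\Delta$ \emph{supports a branch} if there is one for which $x(\lambda)$ has synchrony $\Delta$ for all $\lambda\neq0$. \dia
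\end{Def}

\begin{Def}
A synchrony subspace $\Delta$ is \emph{essential} if $m(\Delta)\geq1$ and $m(\Delta')<m(\Delta)$ for all synchrony subspaces $\Delta'\subsetneq\Delta$. The number of essential $\Delta'\subset\Delta$ with $m(\Delta')=m(\Delta)-1$ is denoted by $c(\Delta)$. \dia
\end{Def}

An essential $\Delta$ is the smallest synchrony subspace containing $G\cap\Delta$. Hence $c(\Delta)$ is also the number of nonzero hyperplanes of $G\cap\Delta$ that are cut out by synchrony subspaces. By passing to a quotient network we may always assume that $\Delta=\R^n$. We then write simply $m$, $g$ and $c$.

\begin{exam}\label{ex:four}
Take two inputs, with $(\sigma_1(i),\sigma_2(i))$ equal to $(1,1)$, $(1,1)$, $(2,1)$, $(1,2)$ for $i=1,2,3,4$, and let $\mu=a_0$. The proper synchrony subspaces are the polydiagonals contained in $\Delta_{12}$. The space $G$ is spanned by $e_2,e_3,e_4$, with $Je_2=a_1e_3+a_2e_4$ and $Je_3=Je_4=0$. All synchrony subspaces except $\Delta_0$ are essential. The triple $(m,g,c)$ is $(3,2,1)$ for $\R^4$ and $(2,2,3)$ for $\Delta_{12}$. \dia
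\end{exam}

\section{General results for networks of any size}\label{sec:gen}

\subsection{Synchrony and nondegeneracy of the equilibria}
We begin with a standard necessary condition.

\begin{lemma}\label{lem:ess}
Let $\Delta'\subset\Delta$ be synchrony subspaces, or let $\Delta'=\{0\}$. If $m(\Delta')=m(\Delta)$, then every small equilibrium in $\Delta$ lies in $\Delta'$. In particular, the synchrony of a small equilibrium with $x\ne0$ is essential.
\end{lemma}

\begin{proof}
Choose linear coordinates $x=(w,z)$ on $\Delta$ with $\Delta'=\{z=0\}$. The $z$-component of $F$ vanishes on $\Delta'$, so it equals $M(x,\lambda)z$ for a smooth matrix $M$. The matrix $M(0,0)$ represents $J$ on $\Delta/\Delta'$ and is invertible. Thus $F=0$ forces $z=0$ near the origin.
\end{proof}

The next theorem is in the spirit of the generic simplicity of equilibria proved by Joly \cite{J12} for networks whose cell equations can be perturbed independently, and of the determinacy theory for equivariant bifurcations in Field \cite{F07}. Here all cells share one function, and its linear part is held on a degenerate set.

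\begin{thm}\label{thm:reg}
For any network, any real network eigenvalue $\mu$ and generic $f\in\VV_\mu$, every small equilibrium $(x,\lambda)\ne(0,0)$ satisfies
\[
\lambda\det D_xF(x,\lambda)\neq0.
\]
The small equilibria with $x\neq0$ form finitely many branches, each of constant synchrony. Consequently, $\Delta$ supports a branch if and only if equilibria with $x\ne0$ and synchrony $\Delta$ accumulate at $(0,0)$.
\end{thm}

\begin{proof}
Let $\mathcal E$ be the ring of smooth germs at $(0,0)\in\R^n\times\R$, with maximal ideal $\mm$. Let $I_f$ be the ideal generated by $F_1,\dots,F_n$ and $\lambda\det D_xF$. Suppose that
\begin{equation}\label{eq:colength}
\dim\mathcal E/(I_f+\mm^{\ell+1})\le\ell.
\end{equation}
Then $I_f+\mm^i=I_f+\mm^{i+1}$ for some $i\le\ell$, so $\mm^\ell\subset I_f$ by Nakayama's lemma. This implies the first assertion.

Condition \eqref{eq:colength} is a lower bound on the rank of a matrix that depends polynomially on a finite jet of $f$. It is therefore generic once it holds for one $f\in\VV_\mu$. By the Nullstellensatz, it suffices to find a real polynomial $f\in\VV_\mu$ for which the origin is an isolated \emph{complex} zero of the generators of $I_f$.

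Fix $a$ with $\mu(a)=0$. Let $\mathcal P$ be the space of complex polynomials in $p=(p^0,\dots,p^k)$ of degree at most $2n+1$ with no constant or linear term. By Hermite interpolation, the values and gradients of $\varphi\in\mathcal P$ can be prescribed freely at any $n$ or fewer distinct nonzero points. Take
\[
f(p,\lambda)=a\cdot p+\lambda p^0+\varphi(p).
\]
Let $\Lambda$ be the finite set of nonzero $\lambda\in\C$ at which some principal minor of $J+\lambda\,\mathrm{Id}$ vanishes. Consider the constructible set
\[
X=\{(x,\lambda,\varphi)\in(\C^n\setminus\{0\})\times(\C\setminus\Lambda)\times\mathcal P:\ F=0,\ \lambda\det D_xF=0\}.
\]
We claim that $\dim X\le\dim\mathcal P$.

Let $s(x)$ be the number of distinct nonzero points among the $p_i(x)$. Since $x_i$ is the first entry of $p_i(x)$, the vector $x$ has at most $s(x)$ distinct nonzero coordinates. So the set where $s(x)=s$ has dimension at most $s$. For fixed $(x,\lambda)$ in this set, $F=0$ consists of $s$ independent affine conditions on $\varphi$. This proves the claim for the part of $X$ where $\lambda=0$.

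For $\lambda\ne0$ we need one more condition. Choose $\psi\in\mathcal P$ that vanishes, with gradient $(1,0,\dots,0)$, at each nonzero $p_i(x)$. Replacing $\varphi$ by $\varphi+t\psi$ preserves $F=0$. It adds $t$ to the diagonal entries of $D_xF$ outside the set $Z=\{i:p_i(x)=0\}$ and changes no other entry. The rows of $D_xF$ indexed by $Z$ are those of $J+\lambda\,\mathrm{Id}$. Hence the coefficient of $t^{n-|Z|}$ in $\det D_xF$ is the principal minor of $J+\lambda\,\mathrm{Id}$ on $Z$, taken to be $1$ if $Z$ is empty. It is nonzero because $\lambda\notin\Lambda$. The fibre of $X$ over $(x,\lambda)$ thus has codimension at least $s+1$ in $\mathcal P$, and the claim follows.

The fibre of $X$ over $\varphi$ is therefore finite for $\varphi$ outside a proper algebraic subset, and we can choose such a $\varphi$ real. On $x=0$ the function $\lambda\det(J+\lambda\,\mathrm{Id})$ has finitely many zeros. So the origin is an isolated complex zero, as required.

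Now let $f$ be generic and let $B$ be a small closed ball about $0\in\R^n$. The only zero of $F(\cdot,0)$ in $B$ is $0$, so $F$ has no zeros on $\partial B$ for small $\lambda$. By the implicit function theorem, the zeros in $B$ form a finite covering of $0<|\lambda|<\varepsilon$. They are thus finitely many disjoint graphs, which tend to $0$ by compactness. On each graph, lying in a given synchrony subspace is a closed condition. It is also open, by the implicit function theorem applied inside that subspace. So the synchrony is constant.
\end{proof}

\subsection{One Jordan block}
Suppose that $\Delta$ is essential and $g(\Delta)=1$. The $J$-invariant subspaces of $G\cap\Delta$ form a chain, and hence so do the essential subspaces contained in $\Delta$. In particular $c(\Delta)\le1$. Let $\Delta^-$ be the largest essential subspace strictly contained in $\Delta$, or $\{0\}$ if there is none. The following is a relative form of Krasnosel'skii's principle of bifurcation at eigenvalues of odd multiplicity \cite{Kr}.

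\begin{thm}\label{thm:jordan}
Let $\Delta$ be essential with $g(\Delta)=1$. If $m(\Delta)-m(\Delta^-)$ is odd, then $\Delta$ supports a branch for generic $f\in\VV_\mu$.
\end{thm}

\begin{proof}
Assume $\Delta=\R^n$. By Lemma~\ref{lem:ess} and Theorem~\ref{thm:reg}, it suffices to find equilibria outside $\Delta^-$ arbitrarily close to the origin. Write $x=(w,z)$ with $\Delta^-=\{z=0\}$, and
\[
F=(F',\,M(x,\lambda)z).
\]
The generalized kernel of $M(0,0)$ is a nonzero quotient of a single Jordan block, so $M(0,0)$ has corank one. We can therefore choose a vector $e$ such that $\zeta(x,\lambda)=\operatorname{adj}M(x,\lambda)\,e$ is nonzero at the origin. Note that $M\zeta=(\det M)e$.

Introduce a real variable $s$ and consider the $n$ equations
\begin{equation}\label{eq:surface}
F'(x,\lambda)=0,\qquad z=s\,\zeta(x,\lambda).
\end{equation}
If $(x,s)$ is in the kernel of their derivative with respect to $(x,s)$ at the origin, then $Jx=0$, and $x$ determines $s$. That kernel is thus one-dimensional and the derivative is onto. Let $y$ be a linear function of $x$ that is nonzero on $\ker J$. The solutions of \eqref{eq:surface} form a smooth surface parametrized by $(y,\lambda)$, with $x(0,\lambda)=0$. On this surface
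\[
F=(0,\,s\,D(y,\lambda)\,e),\qquad D(y,\lambda)=\det M(x(y,\lambda),\lambda).
\]

By \eqref{eq:det}, $D(0,\lambda)$ vanishes to the odd order $m(\Delta)-m(\Delta^-)$ at $\lambda=0$. Hence for each small $y\neq0$ there is a zero $\lambda$ of $D(y,\cdot)$, and it tends to $0$ with $y$. This gives an equilibrium with $x\ne0$ and $\det M=0$. If it lay in $\Delta^-$, then $D_xF$ would be block triangular there, with the singular diagonal block $M$. Theorem~\ref{thm:reg} excludes this.
\end{proof}

\subsection{Three interchangeable cells and the valency}
The remaining two results of this section produce cases with $c\ge3$.

\begin{lemma}\label{lem:triple}
Suppose there are three cells such that each $\sigma_j$ either fixes all three or sends all three to the same cell. Let $I$ be the set of indices $j$ of the first kind, and let $\mu=\sum_{j\in I}a_j$. Then $c\geq3$, and for generic $f\in\VV_\mu$ the space $\R^n$ supports no branch.
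\end{lemma}

\begin{proof}
Call the cells $1,2,3$. The hyperplanes $\Delta_{12},\Delta_{13},\Delta_{23}$ are synchrony subspaces. The map induced by $J$ on the plane $\R^n/(\Delta_{12}\cap\Delta_{13})$ is zero, so $G$ maps onto that plane. The three hyperplanes thus cut out distinct nonzero hyperplanes of $G$.

Let $\phi(t)$ be the value of $f$ at the point obtained from $p_1(x)$ by putting $t$ in the positions $j\in I$. Then $F_i=\phi(x_i)$ for $i=1,2,3$. Generically $\phi''\neq0$ near the origin, so $\phi$ has at most two small zeros. Every small equilibrium therefore lies in one of the three hyperplanes.
\end{proof}

A \emph{source} is a minimal nonempty set of cells that every $\sigma_j$ maps into itself. The next statement is essentially known from \cite{ADS19}. We include a proof in the form we need.

\begin{prop}\label{prop:val}
Let $\mu=\upsilon$, let $\R^n$ be essential, and let $s$ be the number of sources. Then $m=g=s$. If $s\le2$, then $c\le1$ and $\R^n$ generically supports a branch. If $s\ge3$, then $c\ge3$ and generically it supports none.
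\end{prop}

\begin{proof}
When $b_1,\dots,b_k>0$, the matrix $J(b)-\upsilon(b)\mathrm{Id}$ generates a Markov chain whose recurrent classes are the sources. Its eigenvalue $0$ is semisimple of multiplicity $s$. These $b$ form an open set, so $m=g=s$. The same count applies to every quotient network and to each source. It follows that the diagonal block of $J$ on the cells outside the sources is invertible. Vectors in $G$ are constant on each source and are parametrized by these $s$ values.

By Lemma~\ref{lem:ess} applied to each source, a small equilibrium is constant on each source. Its value there solves $f(t,\dots,t,\lambda)=0$. Generically this equation has two small solutions, $0$ and $t(\lambda)$, distinct for $\lambda\neq0$. By the implicit function theorem, each choice of values on the sources extends to a unique small equilibrium.

If $s=1$, then $\R^n=\Delta_0$ and $t(\lambda)$ is a branch. If $s=2$, give the two sources different values. The quotient by the synchrony of this equilibrium still has two sources, so that synchrony is the essential space $\R^n$. In both cases $c\le1$, because $\Delta_0$ is the only essential subspace of multiplicity one.

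Let $s\ge3$. Identifying all cells of two given sources defines a proper synchrony subspace. These subspaces cut out $\binom s2\geq3$ distinct hyperplanes of $G$. Every small equilibrium lies in one of them, since two sources must have the same value.
\end{proof}

\section{Steady-state bifurcations in dimension at most four}\label{sec:four}

\subsection{Structure of the multiple eigenvalues}
The powers of $\sigma_j$ are eventually periodic, so the nonzero eigenvalues of $A_j$ are semisimple roots of unity. The multiplicity of $1$ is the number of cycles of $\sigma_j$, and that of $-1$ is the number of even cycles. The rank of $A_j$ is the size of the image of $\sigma_j$.

\begin{lemma}\label{lem:codim2}
If a synchrony subspace $\Delta'$ has codimension two and $m(\Delta')=m-2$, then it is contained in a synchrony hyperplane.
\end{lemma}

\begin{proof}
Let $T_j$ be the map induced by $A_j$ on $\R^n/\Delta'$. The discriminant of $\sum b_jT_j$ vanishes for $b$ in an open set, and hence for all $b$. So the trace-free parts of the $T_j$ span a space of nilpotent $2\times2$ matrices, which has dimension at most one.

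If all $T_j$ are scalar, any polydiagonal hyperplane containing $\Delta'$ is invariant. Otherwise some $T_j$ is not semisimple, and every $T_l$ is a combination of $T_j$ and the identity. The eigenvalue of $T_j$ must be $0$, so $\ker T_j$ is a line preserved by all $T_l$. Its preimage in $\R^n$ is $\{x:A_jx\in\Delta'\}$, which is a polydiagonal.
\end{proof}

\begin{lemma}\label{lem:structure}
Let $n\le4$, $\mu\ne\upsilon$ and $g\geq2$, and let $\R^n$ be essential. Then $\mu=\sum_j\mu_ja_j$ is linear, and after renumbering the cells one of the following holds.
\begin{enumerate}
\item[(T)] The hypothesis of Lemma~\ref{lem:triple} is satisfied.
\item[(P)] We have $n=4$ and $g=2$. Each $\sigma_j$ is the identity $(\mu_j=1)$, or the permutation $(12)(34)$ $(\mu_j=-1)$, or is constant on each of $\{1,2\}$ and $\{3,4\}$ $(\mu_j=0)$.
\item[(E)] We have $n=4$, $m=3$ and $g=2$. Each $\sigma_j$ is the identity $(\mu_j=1)$, or is constant $(\mu_j=0)$, or has image $\{1,2\}$ with $\sigma_j(1)=\sigma_j(2)$ $(\mu_j=0)$. Moreover, the linear forms
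\begin{equation}\label{eq:ab}
\begin{split}
\alpha&=\sum_{\sigma_j\neq\mathrm{id}}\big([\sigma_j(3)=2]-[\sigma_j(1)=2]\big)a_j,\\
\beta&=\sum_{\sigma_j\neq\mathrm{id}}\big([\sigma_j(4)=2]-[\sigma_j(1)=2]\big)a_j
\end{split}
\end{equation}
are linearly independent. Here a bracket is $1$ if its condition holds and $0$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $V=\R^n/\Delta_0$. Since $\upsilon(a)\ne0$, the multiplicities of $\mu$ on $V$ are $m$ and $g$. The characteristic polynomial of $J(b)$ on $V$ is monic in its variable $t$ and homogeneous of degree at most three in $(t,b)$. It has the multiple root $\mu(b)$ for $b$ in an open set. So it has a repeated factor, which must be linear, and $\mu$ is linear.

Let $N_j$ be the map induced on $V$ by $A_j-\mu_j\mathrm{Id}$. Every linear combination of the $N_j$ has rank at most $n-1-g\le1$, and $\mu_j\in\{0,1,-1\}$. By the facts recalled above, $N_j=0$ only if $\sigma_j$ is the identity or a constant. If all $N_j$ vanish, (T) holds. Otherwise $n=4$ and $g=2$, and each nonzero $N_j$ appears in the following list, where $\{r,s,r',s'\}=\{1,2,3,4\}$.
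\[
\begin{array}{c|l|l}
\mu_j&\sigma_j&N_jx\ \text{ modulo }\Delta_0\\\hline
0&\text{has image }\{r,s\}&(x_r-x_s)\sum_{\sigma_j(i)=r}e_i\\
1&\text{sends $r$ to $s$, fixes the other cells}&(x_s-x_r)e_r\\
1&(rs)&(x_s-x_r)(e_r-e_s)\\
-1&(rs)(r's')&(x_r+x_s-x_{r'}-x_{s'})(e_r+e_s)
\end{array}
\]

Two maps of rank one with different kernels and different images have a sum of rank two. Hence the nonzero $N_j$ have a common image or a common kernel. If the common image is spanned by some $e_r$, then (T) holds for the other three cells. If it is spanned by some $e_r+e_s$, then (P) holds.

In the remaining cases there is a common kernel, because the image $e_r-e_s$ determines the map. The last row does not occur: its kernel also determines the map, so we would be in case (P). The common kernel is thus $\Delta_{12}/\Delta_0$ after renumbering. Then $\Delta_{12}$ is a synchrony subspace with $m(\Delta_{12})=2$. Since $\R^4$ is essential, $m=3$ and all $N_j$ are nilpotent. This leaves only the first row, with image $\{1,2\}$ and $\sigma_j(1)=\sigma_j(2)$. Summing over $j$, we obtain
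\begin{equation}\label{eq:NE}
\sum_jb_jN_jx=(x_2-x_1)\big(\alpha(b)e_3+\beta(b)e_4\big).
\end{equation}
If $\alpha$ and $\beta$ were dependent, there would be a common image spanned by $e_3$, $e_4$ or $e_3+e_4$. Those cases were treated already, so (E) holds.
\end{proof}

\subsection{Branches in each case}
In the next three propositions $n\le4$, $\mu\ne\upsilon$, the space $\R^n$ is essential, and $f\in\VV_\mu$ is generic.

\begin{prop}\label{prop:g1}
If $g=1$, then $\R^n$ supports a branch.
\end{prop}

\begin{proof}
We have $m\le n-1\le3$, so by Theorem~\ref{thm:jordan} we may assume $m-m(\Delta^-)=2$. Suppose that $m=n-1$. Then $m(\Delta')=\dim\Delta'-1$ for every synchrony subspace $\Delta'$. Apply Lemma~\ref{lem:codim2} to $\Delta^-$, or to $\Delta_0$ if $\Delta^-=\{0\}$. It gives a synchrony subspace of multiplicity $m-1$, contrary to the choice of $\Delta^-$. Hence $n=4$, $m=2$ and $\Delta^-=\{0\}$.

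Let $v$ and $u$ span the kernels of $J$ and $J^T$. They can be taken analytic in $a$, as a column and a row of $\operatorname{adj}J$. No proper synchrony subspace contains $v$. Since $\upsilon(a)\ne0$, we have $u\cdot\one=0$. By \eqref{eq:det} the gradient of $\det J(b)$ vanishes at $a$, which means that $u\cdot A_jv=0$ for all $j$. Therefore
\begin{equation}\label{eq:affine}
\sum_iu_i\,\theta(p_i(v))=0\quad\text{for every affine function }\theta.
\end{equation}

We claim that the four points $p_i(v)$ are distinct and not collinear. The equalities among the coordinates of $v$ are the same for all generic $a$, and $v\notin\Delta_0$. If $v$ took two values, the span of $\one$ and $v$ would be a fixed polydiagonal preserved by $J(b)$ for $b$ in an open set. It would then be a proper synchrony subspace containing $v$. So $v$ takes at least three values. If $p_r(v)=p_s(v)$ with $r\neq s$, then $v_r=v_s$ is the only equality among its coordinates. The cells $\sigma_j(r)$ and $\sigma_j(s)$ are then equal or form the pair $\{r,s\}$. This makes $\Delta_{rs}$ a synchrony subspace containing $v$, which is again impossible.

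Suppose the four points are collinear. Then the $v_i$ are distinct and each $A_jv$ is a combination of $v$ and $\one$. So $\sigma_j$ acts on the set $\{v_1,\dots,v_4\}$ as an affine map of the line. Such a map is constant, the identity, or the reflection exchanging the two extreme values. Thus $J$ acts on $\R^4/\Delta_0$ as a combination of the identity and at most one involution, and is diagonalizable there. This contradicts $g<m$, and the claim follows.

For each of the four points, some line through two of the others misses it. Multiplying two affine functions, we obtain a polynomial of degree at most two that is nonzero at this point and zero at the other three. In view of \eqref{eq:affine}, the functional $q\mapsto\sum_iu_iq(p_i(v))$ is therefore nonzero on quadratic forms. So generically $u\cdot D_x^2F(0,0)(v,v)\ne0$.

Lyapunov--Schmidt reduction \cite[Chapter I, \S3]{GS85} now turns $F=0$ into a scalar equation $y\,h(y,\lambda)=0$ with $h(0,0)=0$ and $h_y(0,0)\neq0$. Solving $h=0$ gives $y=Y(\lambda)$. For small $\lambda\neq0$ the matrix $J(a(\lambda))$ is invertible, so $h(0,\lambda)\ne0$ and $Y(\lambda)\ne0$. This is a branch, and its synchrony is $\R^4$ by Lemma~\ref{lem:ess}.
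\end{proof}

\begin{prop}\label{prop:P}
In case \textup{(P)} we have $c\ge2$, and $\R^4$ supports a branch if and only if $c=2$.
\end{prop}

\begin{proof}
We first compute $c$. Both $\Delta_{12}$ and $\Delta_{34}$ are synchrony subspaces, and $\ker J^T$ is spanned by $e_1-e_2$ and $e_3-e_4$. Hence $G$ maps onto $\R^4/(\Delta_{12}\cap\Delta_{34})$, and these two subspaces cut out distinct hyperplanes of $G$. No other $\Delta_{rs}$ is a synchrony subspace. Otherwise it would have multiplicity $m$, since $e_r-e_s\notin\ker J^T$, and $\R^4$ would not be essential. So the only possible proper synchrony subspaces not contained in $\Delta_{12}$ or $\Delta_{34}$ are
\[
\Pi_+=\Delta_{13}\cap\Delta_{24},\qquad\Pi_-=\Delta_{14}\cap\Delta_{23}.
\]
If neither is a synchrony subspace, then $c=2$.

Suppose one of them is. If $m=3$, some $N_j$ is nonzero and nilpotent. Then $\sigma_j$ sends $\{1,2\}$ and $\{3,4\}$ to two different cells of the same pair, and $A_j$ preserves neither $\Pi_+$ nor $\Pi_-$. So $m=2$. The invariant plane $\Pi_\pm$ has multiplicity one and meets $\Delta_{12}$ and $\Delta_{34}$ only in $\Delta_0$. It therefore cuts out a third line of $G$, and $c\ge3$.

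We turn to the equilibria. Let $\xi=(\mu_0,\dots,\mu_k)$ and
\[
d=\tfrac12(x_1-x_2),\quad d'=\tfrac12(x_3-x_4),\quad P=\tfrac12(p_1+p_2),\quad P'=\tfrac12(p_3+p_4).
\]
Then $p_1,p_2=P\pm d\xi$ and $p_3,p_4=P'\pm d'\xi$. By Whitney's theorem that a smooth function even in $d$ is a smooth function of $d^2$ \cite{W43}, we can write
\[
f(P\pm d\xi,\lambda)=E(P,d^2,\lambda)\pm d\,O(P,d^2,\lambda)
\]
with $E$ and $O$ smooth. The equilibria outside $\Delta_{12}\cup\Delta_{34}$ are the solutions with $dd'\neq0$ of
\begin{equation}\label{eq:EO}
E(P,d^2,\lambda)=E(P',d'^2,\lambda)=O(P,d^2,\lambda)=O(P',d'^2,\lambda)=0.
\end{equation}
Every solution of \eqref{eq:EO} is an equilibrium. At a solution with $d=0$, the differential of $F_1-F_2=2dO$ vanishes, so $D_xF$ is singular. The same holds if $d'=0$. By Theorem~\ref{thm:reg}, all small solutions of \eqref{eq:EO} other than the origin have $dd'\ne0$.

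Let $H$ be the Hessian of $f(\cdot,0)$ at $0$. The linear parts of \eqref{eq:EO} in $(x,\lambda)$ are
\[
a\cdot P,\qquad a\cdot P',\qquad\kappa\lambda+H\xi\cdot P,\qquad\kappa\lambda+H\xi\cdot P'.
\]
The first two are independent and their common kernel in $\R^4$ is $\ker J$. There are two cases, according to the generic behaviour of $P-P'$ on $\ker J$.

(i) \emph{$P-P'$ does not vanish on $\ker J$.} Since $\xi\neq0$, the vector $H\xi$ is arbitrary, and the four linear parts are generically independent. The small solutions of \eqref{eq:EO} then form one smooth curve $\Gamma$ through the origin. If $c=2$, the nonzero points of $\Gamma$ have synchrony $\R^4$, which gives a branch. If $c\geq3$, one of $\Pi_\pm$ is a synchrony subspace. On it $P=P'$ and $d^2=d'^2$, so \eqref{eq:EO} reduces to two equations on the three-dimensional space $\Pi_\pm\times\R$. Their linear parts are independent, because $\upsilon(a)$ and $\kappa$ are nonzero. They define a curve, which must be $\Gamma$. So no small equilibrium has synchrony $\R^4$.

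(ii) \emph{$P=P'$ on $\ker J$.} Comparing first entries shows that $\ker J+\Delta_0$ is the fixed hyperplane $x_1+x_2=x_3+x_4$. Every $N_j$ then vanishes on this hyperplane. By the list in Lemma~\ref{lem:structure}, each $\sigma_j$ is the identity, a constant or $(12)(34)$, and the last occurs. So both $\Pi_\pm$ are synchrony subspaces and $c\ge3$. Moreover $P-P'=\delta\nu$, where
\[
\delta=\tfrac12(x_1+x_2-x_3-x_4),\qquad\nu=(\mu_0^2,\dots,\mu_k^2).
\]
Subtracting the equations \eqref{eq:EO} in pairs gives $L(x,\lambda)\,(\delta,\ d^2-d'^2)^T=0$ for a smooth matrix $L$ with
\[
L(0,0)=\begin{pmatrix}a\cdot\nu&\frac12H\xi\cdot\xi\\[2pt] H\xi\cdot\nu&\frac16D_p^3f(0,0)(\xi,\xi,\xi)\end{pmatrix}.
\]
Since $a\cdot\xi=0$, we have $a\cdot\nu=2\sum_{\mu_j=-1}a_j$, which is generically nonzero. The cubic coefficient is arbitrary, so $L(0,0)$ is generically invertible. Hence $\delta=0$ and $d=\pm d'$. Every small solution lies in $\Pi_+$ or $\Pi_-$, and $\R^4$ supports no branch.
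\end{proof}

\begin{prop}\label{prop:E}
In case \textup{(E)} we have $c=1$, and $\R^4$ supports a branch if and only if $\alpha\beta>0$.
\end{prop}

\begin{proof}
By \eqref{eq:NE} and the independence of $\alpha$ and $\beta$, a synchrony subspace containing a point with $x_1\ne x_2$ contains $e_3$ and $e_4$. It is then $\R^4$. So every proper synchrony subspace lies in $\Delta_{12}$ and $c=1$. It remains to decide when there are small equilibria with $d=x_2-x_1\ne0$.

Let $\phi(t)$ be the value of $f$ at the point obtained from $p_1(x)$ by putting $t$ in the positions $j$ with $\sigma_j=\mathrm{id}$. Then
\[
F=\big(\phi(x_1),\ \phi(x_2),\ \phi(x_3)+d\tilde\alpha,\ \phi(x_4)+d\tilde\beta\big),
\]
where $\tilde\alpha$ and $\tilde\beta$ are smooth in $(x,\lambda)$, with values $\alpha$ and $\beta$ at the origin. The divided differences $\phi[x_1,x_2]$ and $\phi[x_1,x_2,x_i]$ are also smooth in $(x,\lambda)$. At the origin, the latter has the value $\rho=\frac12\phi''(0)$, which is generically nonzero.

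For $d\neq0$, the equations $F_1=F_2=0$ are equivalent to
\begin{equation}\label{eq:E1}
\phi(x_1)=0,\qquad\phi[x_1,x_2]=0.
\end{equation}
They give $\phi(x_i)=\phi[x_1,x_2,x_i](x_i-x_1)(x_i-x_2)$. With $\bar x=\frac12(x_1+x_2)$, the equations $F_3=F_4=0$ become
\[
(x_3-\bar x)^2=dR_3,\qquad(x_4-\bar x)^2=dR_4,
\]
where $R_3$ and $R_4$ are smooth, with values $-\alpha/\rho$ and $-\beta/\rho$ at the origin. If $\alpha\beta<0$, there is no small solution with $d\neq0$.

If $\alpha\beta>0$, let $\eta$ be the common sign of $R_3$ and $R_4$. Add to \eqref{eq:E1} the equations
\[
d=\eta s^2,\qquad x_3=\bar x+s\sqrt{\eta R_3},\qquad x_4=\bar x+s\sqrt{\eta R_4}.
\]
At $s=0$, the derivative of these five equations with respect to $(x,\lambda)$ is invertible. Indeed, on its kernel the last three equations give $x=x_1\one$, and then \eqref{eq:E1} gives $\upsilon(a)x_1=0$ and $\kappa\lambda=0$. The implicit function theorem yields equilibria with $d=\eta s^2\ne0$ tending to the origin, and Theorem~\ref{thm:reg} gives a branch.
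\end{proof}

\subsection{The classification}
We can now state the main result.

\begin{thm}\label{thm:main}
Consider a network with any number of cells and of asymmetric inputs, a real network eigenvalue $\mu$, and a synchrony subspace $\Delta$ with $\dim\Delta\le4$. For generic $f\in\VV_\mu$ the following hold.
\begin{enumerate}
\item[(i)] If $\Delta$ is not essential, or if $c(\Delta)\ge3$, then $\Delta$ supports no branch.
\item[(ii)] If $\Delta$ is essential, $c(\Delta)\le2$ and $(m(\Delta),g(\Delta),c(\Delta))\ne(3,2,1)$, then $\Delta$ supports a branch.
\item[(iii)] If $\Delta$ is essential and $(m(\Delta),g(\Delta),c(\Delta))=(3,2,1)$, then its quotient network is of type \textup{(E)}. It supports a branch if and only if the forms \eqref{eq:ab} satisfy $\alpha\beta>0$. Both signs of $\alpha\beta$ occur on nonempty open subsets of $\VV_\mu$.
\end{enumerate}
\end{thm}

\begin{proof}
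If $\Delta$ is not essential, apply Lemma~\ref{lem:ess}. Otherwise pass to the quotient network, so that $\Delta=\R^n$ with $n\le4$. By Lemma~\ref{lem:structure}, the following cases are exhaustive, where $\mu\neq\upsilon$ in the last four rows.
\[
\begin{array}{l|l|l|l}
\text{Case}&\text{Invariants}&\text{Branch}&\text{Reference}\\\hline
\mu=\upsilon&m=g&\text{iff }c\le2&\text{Proposition \ref{prop:val}}\\
g=1&c\le1&\text{yes}&\text{Proposition \ref{prop:g1}}\\
\text{(T)}&c\ge3&\text{no}&\text{Lemma \ref{lem:triple}}\\
\text{(P)}&c\ge2&\text{iff }c=2&\text{Proposition \ref{prop:P}}\\
\text{(E)}&(m,g,c)=(3,2,1)&\text{iff }\alpha\beta>0&\text{Proposition \ref{prop:E}}
\end{array}
\]
The triple $(3,2,1)$ occurs only in the last row. There $\alpha$ and $\beta$ are independent forms in $a_1,\dots,a_k$, and these variables are free on $\VV_\mu$.
\end{proof}

\begin{exam}
In Example~\ref{ex:four}, the three two-dimensional synchrony subspaces support branches and $\Delta_{12}$ does not. We have $\alpha=a_1$ and $\beta=a_2$, so $\R^4$ supports a branch exactly when $a_1a_2>0$. \dia
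\end{exam}

\begin{cor}\label{cor:three}
In a connected three-cell network with any number of asymmetric inputs, a synchrony subspace generically supports a branch if and only if it is essential, with one exception: $\R^3$ supports none when $\mu\ne\upsilon$ is a semisimple double eigenvalue. If $\mu$ is defective, the network has a two-dimensional synchrony subspace.
\end{cor}

\begin{proof}
A connected three-cell network has at most two sources, so $m\le2$. If $c\ge3$, then $m=g=2$, and $\mu\neq\upsilon$ by Proposition~\ref{prop:val}. Conversely, if $\mu\ne\upsilon$ and $m=g=2$, then case (T) holds. The first assertion now follows from Theorem~\ref{thm:main}. The second is Lemma~\ref{lem:codim2} with $\Delta'=\Delta_0$.
\end{proof}

Thus the bifurcation diagrams of \cite[Theorem 4.6]{ADS} hold for every number of inputs without the non-degeneracy hypotheses made there. One of the seven annotated lattices listed in \cite[Theorem 4.5]{ADS} never occurs.

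\section{Case study: two five-cell networks}\label{sec:five}

Define networks $\NN^-$ and $\NN^+$ with three inputs by the following values of $(\sigma_1(i),\sigma_2(i),\sigma_3(i))$.
\[
\begin{array}{c|ccccc}
i&1&2&3&4&5\\\hline
\NN^-&(1,1,1)&(1,1,1)&(2,3,1)&(2,1,1)&(1,3,1)\\
\NN^+&(1,1,1)&(1,1,1)&(2,3,1)&(1,1,2)&(2,3,2)
\end{array}
\]

\begin{thm}\label{thm:five}
The networks $\NN^-$ and $\NN^+$ have the same synchrony subspaces. On each of these they have the same eigenvalues, with the same algebraic and geometric multiplicities. For $\mu=a_0$, the space $\R^5$ is essential with $(m,g,c)=(3,2,1)$. For generic $f\in\VV_\mu$, it supports a branch in $\NN^+$ and no branch in $\NN^-$.
\end{thm}

\begin{proof}
If a synchrony subspace identifies two cells, it identifies their inputs of each type. In both networks, identifying any two cells forces cells $1$ and $2$ to be identified, either directly or through the identification of $1$ with $3$. So every proper synchrony subspace lies in $\Delta_{12}$. The two quotient networks by $\Delta_{12}$ are equal, so it remains to compare the eigenvalues on $\R^5$.

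In both networks $J(a)$ is lower triangular with diagonal $(\upsilon,a_0,a_0+a_2,a_0,a_0)$. For $a_0=0$, the space $G$ is spanned by $e_4,e_5\in\ker J$ and $w=e_2-(a_1/a_2)e_3$. We have $Jw=\gamma_4e_4+\gamma_5e_5$, where
\[
(\gamma_4,\gamma_5)=(a_1,-a_1)\ \text{ in }\NN^-,\qquad(\gamma_4,\gamma_5)=(a_3,a_3)\ \text{ in }\NN^+.
\]
Thus $m=3$, $g=2$ and $m(\Delta_{12})=2$. It follows that $\R^5$ is essential and $c=1$.

A small equilibrium has synchrony $\R^5$ exactly when $x_1\ne x_2$. The first equation gives $x_1=0$. Let $f_{00}\neq0$ be the second derivative of $f$ in its first variable at the origin. For $x_2\ne0$, the second and third equations give
\[
x_2=t(\lambda)=-\frac{2\kappa}{f_{00}}\lambda+O(\lambda^2),\qquad x_3=-\frac{a_1}{a_2}t(\lambda)+O(\lambda^2).
\]
After substitution, the equation for $i=4,5$ has the form $h_i(x_i,\lambda)=0$, with
\[
h_i(0,\lambda)=\gamma_it(\lambda)+O(\lambda^2),\qquad\partial_{x_i}h_i(0,\lambda)=O(\lambda),\qquad\partial_{x_i}^2h_i(0,0)=f_{00}.
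\]
The function $h_i(\cdot,\lambda)$ has one small critical point, with critical value $\gamma_it(\lambda)+O(\lambda^2)$. For small $\lambda\neq0$, it therefore has small zeros if and only if $f_{00}\gamma_it(\lambda)<0$. In $\NN^-$ this cannot hold for both $i=4$ and $i=5$. In $\NN^+$ it holds for both on one side of $\lambda=0$.
\end{proof}

\section{Conclusions}

Up to dimension four, the annotated lattice determines whether a synchrony subspace supports a branch for generic $f$, for an open but not dense set of $f$, or generically not at all. This holds for any number of cells and inputs. In dimension five, any classification must use further information about the network. We have not determined what information suffices there. We have also left open the case of an even difference of multiplicities in Theorem~\ref{thm:jordan} beyond dimension four, and we have not considered the stability of the branches.

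\end{document}
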